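\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\title{\sc The Critical Dimension for Finite Time Extinction in the Strongly Damped Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $iu_t+\Delta u+a|u|^{-(1-m)}u=f$ in a bounded domain of $\R^N$, where $0<m<1$, $\Im a>0$ and $2\sqrt m\Im a\ge(1-m)|\Re a|$. Finite time extinction was known for $H^2$ data if $N\le3$, and for $H^1_0$ data if $N=1$. In every domain which is convex or of class $C^{1,1}$, we prove it for $N\le6$ and $N\le3$, respectively. Both ranges are optimal in this class: in each higher dimension there is a convex domain in which the generic solution never vanishes. The generic solution also survives in the ball if $N\ge9$ and $N\ge5$, respectively.
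\end{abstract}

\tableofcontents

\section{Introduction}

We ask in which dimensions the solutions of
\begin{equation}\label{nls}
\begin{cases}
iu_t+\Delta u+a|u|^{-(1-m)}u=f(t,x)&\text{in }(0,\infty)\times\Omega,\\
u=0&\text{on }(0,\infty)\times\Gamma,\\
u(0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
become identically zero in finite time once the source has been switched off. Here $\Omega\subset\R^N$ is a bounded domain with boundary $\Gamma$, and
\begin{equation}\label{am}
0<m<1,\qquad \Im a>0,\qquad 2\sqrt m\,\Im a\ge(1-m)|\Re a|.
\end{equation}

Extinction was discovered by Carles and Gallo \cite{CG}, on compact manifolds and for $\Re a=0$ (see also Carles and Ozawa \cite{CO}). B\'egout and D\'iaz \cite[Theorem 3.2]{BD1} proved it under \eqref{am}, for $H^1_0$ data if $N=1$ and for $H^2$ data if $N\le3$ and $\Gamma$ is $C^{1,1}$. Later papers allow general open sets, potentials and $m=0$ \cite{B,BD2,BD3,BD4}, but keep these limits on $N$; see the tables in \cite{BD4}. For the Ginzburg--Landau equation, where diffusion is present, there is no such limit \cite{BD5}. For \eqref{nls} we know only of decay estimates in higher dimensions, and of no solution that fails to vanish.

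The limits come from the Gagliardo--Nirenberg inequality, which requires a bound in $H^s$ with $s>N/2$. We show that $s\ge N/3$ is enough. For $s\in\{1,2\}$, extinction of all $H^s$ solutions in all convex or $C^{1,1}$ domains then turns out to hold \emph{if and only if} $N\le3s$. We also show that no smoothness of $\Gamma$ can remove the restriction on the dimension.

The reason is that a solution of small mass can survive only by remaining concentrated on a set of small volume. At frequency $\lambda$, the Gagliardo--Nirenberg inequality allows a volume $\lambda^{-N}$. We prove that dispersion forces a volume larger than $\lambda^{-2N/3}$ by a power of $\lambda$. In the other direction, we construct waves which travel along an edge of a convex body and keep a volume $o(\lambda^{-2(N-1)/3})$.

Several ingredients are borrowed. Time intervals of length $1/\lambda$ are used as in Burq, G\'erard and Tzvetkov \cite{BGT}. For smooth boundaries, the exponent $2N/3$ corresponds to the Strichartz estimates of Blair, Smith and Sogge \cite{BSS}; we need to go strictly below it, and to allow corners. Estimating a cut-off commutator by local smoothing follows Staffilani and Tataru \cite{ST}. Virial identities with boundary terms and one-dimensional marginals of the mass appear in Planchon and Vega \cite{PV}. We use the refined Strichartz inequality of Killip and Visan \cite{KV}, which descends from work of Bourgain and of B\'egout and Vargas \cite{BV}. Whispering gallery modes are a known obstruction to dispersion (Ivanovici \cite{I}). The effect of an avoided crossing on their dispersion is familiar in optics (see, e.g., \cite{DM}).

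Section \ref{s2} states a semi-abstract criterion and Section \ref{s3} the main theorems. Section \ref{s4} contains the facts on the Cauchy problem that we need. The results of Sections \ref{s2} and \ref{s3} are proved in Sections \ref{s5} and \ref{s6}, and two auxiliary constructions are left to the Appendix.

We end with notation. We set $p=m+1$, $g(z)=|z|^{m-1}z$, $L=i\partial_t+\Delta$ and $d=\operatorname{dist}(\cdot,\Gamma)$. The spatial $L^q$ norm is $\|\cdot\|_q$, with $\|\cdot\|=\|\cdot\|_2$ and $\langle u,v\rangle=\int u\bar v$. A time average is written $\fint$. With $\Delta_D$ the Dirichlet Laplacian, $\Pi_\mu=\mathbf 1_{[0,\mu^2]}(-\Delta_D)$, and $X^s$ is the domain of $(-\Delta_D)^{s/2}$, with norm $\|(-\Delta_D)^{s/2}\cdot\|$. Functions on $\Omega$ are extended by zero, and $e^{it\Delta}$ is always the free group on $\R^N$. The positive constants $c,C$ may change from line to line.

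\section{A semi-abstract criterion for extinction}\label{s2}

\begin{assum}\label{ass}
Condition \eqref{am} holds, and $\Omega\subset\R^N$ is a bounded domain which is convex or has a $C^{1,1}$ boundary.
\end{assum}

This assumption is in force throughout. It implies that $\Gamma$ is Lipschitz, $X^1=H^1_0(\Omega)$ and $X^2=H^2(\Omega)\cap H^1_0(\Omega)$ \cite{G}. By the solution of \eqref{nls} we mean the unique weak solution recalled in Section \ref{s4}.

\begin{thm}\label{abs}
Let $s\ge N/3$. There is $\theta\in(0,1)$, and for each $M>0$ a constant $C_M$, with the following property. Let $u$ solve \eqref{nls} with $f(t)=0$ for $t>T_0$, and assume that
\begin{equation}\label{tail}
\|(1-\Pi_\mu)u(t)\|\le M\mu^{-s}\qquad\text{for all }t\ge T_0,\ \mu>0.
\end{equation}
Then $u(t)=0$ for all $t\ge T_0+C_M\|u(T_0)\|^\theta$.
\end{thm}

Condition \eqref{tail} holds if $\|u(t)\|_{X^s}\le M$. The criterion in \cite[Theorem 2.1]{BD1} asks for $[N/2]+1$ derivatives. The gain comes from the next estimate, which concerns only the linear operator $L$.

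\begin{prop}\label{lin}
There are $\gamma\in(0,2N/3)$ and $\lambda_0>0$ such that the following holds. Let $\lambda\ge\lambda_0$, let $I$ be an interval of length $1/\lambda$, and let $u\in L^\infty(I;X^2)\cap W^{1,\infty}(I;L^2)$ satisfy
\[
\tfrac12\le\|u(t)\|\le1,\quad \|\nabla u(t)\|\le\lambda\quad(t\in I),\qquad \fint_I\|Lu\|^2\le\lambda^2.
\]
Then $\fint_I\|u\|_p^p\ge\lambda^{-\gamma(1-m)/2}$.
\end{prop}

\section{Finite time extinction and its failure in high dimensions}\label{s3}

\begin{thm}[Extinction]\label{main}
Let $s\in\{1,2\}$ and $N\le3s$. Assume that
\[
\|u_0\|_{X^s}+\|f\|_{W^{1,1}((0,\infty);X^{2-s})}\le M
\]
and that $f(t)=0$ for $t>T_0$. Let $\theta$ be as in Theorem \ref{abs}. There are $C,\eps_\star>0$, depending only on $\Omega,a,m,M$, such that the solution of \eqref{nls} has the following properties.
\begin{enumerate}
\item[a)] $u(t)=0$ for all $t\ge T_0+C\|u(T_0)\|^\theta$.
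\item[b)] If $\|u_0\|\le\eps_\star T_0^{1/\theta}$ and $\|f(t)\|\le\eps_\star(T_0-t)^{1/\theta-1}$ on $(0,T_0)$, then $u(t)=0$ for all $t\ge T_0$.
\end{enumerate}
If $f=0$, then a) holds for every real $s$ with $N/3\le s\le2$.
\end{thm}

Let $\mathcal E_s$ be the set of $u_0\in X^s$ for which the solution with $f=0$ vanishes in finite time.

\begin{thm}[Optimality]\label{convex}
For every $N\ge4$ there is a bounded convex domain $\Omega\subset\R^N$ such that, for all $a,m$ satisfying \eqref{am} and each $s\in\{1,2\}$ with $N>3s$, the set $\mathcal E_s$ is meagre in $X^s$.
\end{thm}

\begin{thm}[The ball]\label{ball}
Let $\Omega$ be the unit ball of $\R^N$, $N\ge2$, and let $0\le s<(3N-2)/12$. Then $\mathcal E_s$ is meagre in $X^s$. This applies to $L^2$ data if $N\ge2$, to $H^1_0$ data if $N\ge5$, and to $H^2\cap H^1_0$ data if $N\ge9$.
\end{thm}

\begin{rmk}
Theorems \ref{main} and \ref{convex} give the exact range of dimensions under Assumption \ref{ass}, and also within the class of convex domains. If only $C^{1,1}$ domains are allowed, we do not decide the cases $N\in\{7,8\}$ for $s=2$ and $N=4$ for $s=1$. We have not optimized $\theta$.
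\end{rmk}

\section{Existence, uniqueness and a priori estimates}\label{s4}

The following facts are in \cite[Theorems 4.3--4.5]{BD1}. For $u_0\in L^2$ and $f\in L^1_{\rm loc}([0,\infty);L^2)$, problem \eqref{nls} has a unique weak solution $u\in C([0,\infty);L^2)$, defined as a limit of $H^2$ solutions. If $\tilde u$ is a solution with source $\tilde f$, then
\begin{gather}
\tfrac12\tfrac{d}{dt}\|u\|^2+\Im a\,\|u\|_p^p=\Im\langle f,u\rangle,\label{mass}\\
\|u(t)-\tilde u(t)\|\le\|u(t')-\tilde u(t')\|+\int_{t'}^t\|f-\tilde f\|\qquad(t\ge t').\label{contr}
\end{gather}
Let $u_0\in X^s$ and $f\in W^{1,1}((0,\infty);X^{2-s})$, with $s\in\{1,2\}$. Then $u\in L^\infty(H^1_0)\cap W^{1,\infty}(H^{-1})$ if $s=1$, and $u\in L^\infty(X^2)\cap W^{1,\infty}(L^2)$ if $s=2$. In these two cases, respectively,
\begin{equation}\label{reg}
\|\nabla u(t)\|\le\|\nabla u_0\|+\int_0^t\|\nabla f\|,\qquad
\|u_t(t)\|\le\|\Delta u_0+ag(u_0)-f(0)\|+\int_0^t\|f_t\|.
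\end{equation}
Since $\|g(v)\|\le C\|v\|^m$, it follows that $\sup_t\|u(t)\|_{X^s}$ is bounded in terms of the norms of the data. When $f=0$ we write $u(t)=S(t)u_0$.

We also have $|g(z_1)-g(z_2)|\le3|z_1-z_2|^m$ \cite[Lemma 6.2]{BD1}. Finally, \cite[Lemma 6.3]{BD1}, applied with the two extreme directions of $a$ in \eqref{am}, gives
\begin{equation}\label{sector}
2\sqrt m\,|\Im\langle g(v),-\Delta v\rangle|\le(1-m)\Re\langle g(v),-\Delta v\rangle\qquad(v\in X^2).
\end{equation}

The next lemma compares any admissible $a$ with $a=i$, for which the nonlinear term has a good $L^2$ bound. This is how we include the case of equality in \eqref{am}.

\begin{lem}\label{comp}
Let $u=S(\cdot)u_0$, and let $w$ solve \eqref{nls} with $a=i$, $f=0$ and $w(0)=w_0\in X^2$. Then, for $0\le t_1\le T$,
\begin{gather}
\int_0^T\|w\|_p^p\le\|u_0-w_0\|^2+C_a\int_0^T\|u\|_p^p,\label{comp1}\\
\int_{t_1}^T\|Lw\|^2\le C\|\nabla w_0\|^2+\|w(t_1)\|_p^p,\label{comp2}
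\end{gather}
where $C_a$ and $C$ depend only on $a$ and $m$.
\end{lem}

\begin{proof}
By \eqref{contr} we may assume $u_0\in X^2$. H\"older's and Young's inequalities give
\begin{align*}
\tfrac12\tfrac d{dt}\|u-w\|^2&=\Re\langle iag(u)+g(w),u-w\rangle\\
&\le|a|\|u\|_p^m\|w\|_p+\|w\|_p^m\|u\|_p-\|w\|_p^p\le C\|u\|_p^p-\tfrac12\|w\|_p^p,
\end{align*}
and \eqref{comp1} follows. Set $Z=\langle g(w),-\Delta w\rangle$. From $w_t=i\Delta w-g(w)$ we get
\[
\tfrac12\tfrac d{dt}\|\nabla w\|^2=-\Re Z,\qquad \tfrac1p\tfrac d{dt}\|w\|_p^p=-\Im Z-\|g(w)\|^2.
\]
The first identity and \eqref{sector} give $\int_0^T|\Im Z|\le C\|\nabla w_0\|^2$. Since $|Lw|=|g(w)|$, the second gives \eqref{comp2}.
\end{proof}

\section{Proof of the semi-abstract criterion}\label{s5}

Proposition \ref{lin} rests on two lemmas. The first removes a boundary layer.

\begin{lem}\label{layer}
Let $\lambda$ be large, $\lambda^{1/2}\le\mu\le\lambda$, $r=(\lambda\mu)^{-1/3}$ and $|I|=1/\lambda$. Let $u\in L^\infty(I;X^2)\cap W^{1,\infty}(I;L^2)$ satisfy $\|u(t)\|\le1$, $\|\nabla u(t)\|\le\mu$ and $\fint_I\|Lu\|^2\le\lambda^2$. Then there is $\chi\in C_c^\infty(\Omega;[0,1])$ with $|\nabla\chi|\le C/r$, $\fint_I\|(1-\chi)u\|^2\le1/64$ and
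\[
\fint_I\Big(r^3\|\partial_{\mathbf n}u\|_{L^2(\Gamma)}^2+r^2\|u/d\|^2+r^4\|L(\chi u)\|^2\Big)\le C,
\]
where $\mathbf n$ is the outer normal.
\end{lem}

\begin{proof}
For a smooth real vector field $V$, integration by parts gives the Morawetz--Rellich identity
\begin{multline*}
\frac d{dt}\Im\int\bar u\,V\cdot\nabla u=2\Re\sum_{j,k}\int\partial_jV_k\,\partial_ku\,\partial_j\bar u-\frac12\int(\Delta\dv V)|u|^2\\
-\int_\Gamma V\cdot\mathbf n\,|\partial_{\mathbf n}u|^2+\Re\langle2V\cdot\nabla u+(\dv V)u,Lu\rangle.
\end{multline*}
It is valid because $\Gamma$ is Lipschitz and $u(t)\in H^2\cap H^1_0$. The mean of the left side over $I$ is at most $2\lambda\mu\|V\|_\infty$ in modulus. Choosing a fixed $V$ with $V\cdot\mathbf n\ge1$ \cite[Lemma 1.5.1.9]{G}, we get $\fint_I\|\partial_{\mathbf n}u\|_{L^2(\Gamma)}^2\le C\lambda\mu=Cr^{-3}$.

Next take $V=\nabla\Psi_\delta$, with $\Psi_\delta,Q_\delta,\chi_\delta$ as in Lemma \ref{geom} and $\delta\le r\le\lambda^{-1/2}$. We obtain
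\[
\fint_IQ_\delta(u)\le C\delta(\lambda\mu+\delta^{-3}+\lambda\delta^{-1})\le C\delta^{-2}.
\]
With $\delta=r$, \eqref{hardy} bounds $\fint_I\|u/d\|^2$ by $Cr^{-2}$. Hence $\fint_I\|(1-\chi_\delta)u\|^2\le C\delta^2r^{-2}\le1/64$ if $\delta=cr$ with $c$ small. Let $\chi=\chi_\delta$ for this $\delta$. The last bound follows from \eqref{hardy} and $L(\chi u)=\chi Lu+2\nabla\chi\cdot\nabla u+(\Delta\chi)u$.
\end{proof}

The second lemma finds a wave packet in a concentrated function on $\R^N$. Let $q=2+4/N$. For a cube $Q$, define $v_Q$ by $\widehat{v_Q}=\mathbf 1_Q\hat v$. By \cite[Proposition 4.24]{KV}, there are $q_1\in(q,\infty)$ and $\beta_0\in(0,1)$ such that
\[
\|e^{it\Delta}v\|_{L^q(\R^{1+N})}\le C\|v\|^{1-\beta_0}\Big(\sup_Q|Q|^{\frac{q}{2q_1}-\frac12}\|e^{it\Delta}v_Q\|_{L^{q_1}(\R^{1+N})}\Big)^{\beta_0}.
\]
We interpolate $L^{q_1}$ between $L^q$ and $L^\infty$, and use Strichartz's inequality $\|e^{it\Delta}v_Q\|_{L^q}\le C\|v\|$. This gives, for some $\beta>0$,
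\begin{equation}\label{refined}
\|e^{it\Delta}v\|_{L^q(\R^{1+N})}\le C\Big(\sup_Q|Q|^{-1/2}\|e^{it\Delta}v_Q\|_{L^\infty(\R^{1+N})}\Big)^{\beta}\qquad\text{if }\|v\|\le1.
\end{equation}

\begin{lem}\label{bubble}
Let $v\in C([0,1];L^2(\R^N))$ satisfy
\[
c_1\le\max_t\|v(t)\|\le1,\qquad\int_0^1\|Lv\|^2\le C_1,\qquad\int_0^1\|v\|_p^p\le C_1\Lambda.
\]
Then $\Lambda\ge c$. Moreover, with $\eta=c\Lambda^{-C}$, there are $t\in[0,1]$, $x_0,\xi\in\R^N$ and $\psi\in H^1(\R^N)$ such that
\[
\|\psi\|\le1,\qquad|\langle v(t),\psi\rangle|\ge\eta,\qquad\||x-x_0|\psi\|+\|(\nabla-i\xi)\psi\|\le1/\eta.
\]
The constants depend only on $N,p,c_1,C_1$.
\end{lem}

\begin{proof}
By Duhamel's formula, $t\mapsto\langle v(t),e^{it\Delta}\psi_0\rangle$ is $\frac12$-H\"older with constant $C_1^{1/2}$ whenever $\|\psi_0\|\le1$. Choose $t_0$ with $\|v(t_0)\|\ge c_1$, and put $v_0=e^{-it_0\Delta}v(t_0)$. Then $|\langle v(t),e^{it\Delta}v_0\rangle|\ge c_1^2/2$ on an interval of length $c$. Let $p_1=\max(p,q')$. Interpolating with $L^2((0,1)\times\R^N)$, we find $\beta_1,\beta_2>0$ such that
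\[
c\le\|v\|_{L^{p_1}}\|e^{it\Delta}v_0\|_{L^{p_1'}}\le C\Lambda^{\beta_1}\|e^{it\Delta}v_0\|_{L^q}^{\beta_2}.
\]
Strichartz's inequality gives $\Lambda\ge c$. Call a quantity \emph{moderate} if it is at most $C\Lambda^C$.

By \eqref{refined}, there are a cube $Q$, of centre $\xi$ and side $1/\rho$, and a point $(t_1,x_1)$ with $|Q|^{-1/2}|e^{it_1\Delta}(v_0)_Q(x_1)|\ge4\eta_0$, where $\eta_0=c\Lambda^{-C}$. Choose $b\in C_c^\infty((-\frac12,\frac12)^N;[0,1])$ within $\eta_0$ in $L^2$ of the indicator of this unit cube, with moderate derivatives of each fixed order. Using the unitary Fourier transform, define a free solution by
\[
\hat\psi(t,\zeta)=\rho^{N/2}b(\rho(\zeta-\xi))\,e^{-ix_1\cdot\zeta-i(t-t_1)|\zeta|^2}.
\]
Then $|\langle v(t),\psi(t)\rangle|$ is at least $3\eta_0$ at $t_0$, and so at least $\eta_0$ on an interval of length $c\eta_0^2$. In this interval we pick $t$ for which $|t-t_1|^{-1}$ and $\|v(t)\|_p$ are moderate.

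Let $\ell=\rho+|t-t_1|/\rho$. The Fourier inversion formula and the dispersive estimate show that $\ell^{N/2}\|\psi(t)\|_\infty$ is moderate. Since $\eta_0\le\|v(t)\|_p\|\psi(t)\|_\infty^{2/p-1}$, the length $\ell$ is moderate, and then so is $1/\rho$. Finally, with $x_0=x_1+2(t-t_1)\xi$, we have $\||x-x_0|\psi(t)\|\le C\ell\|b\|_{H^1}$ and $\|(\nabla-i\xi)\psi(t)\|\le C/\rho$.
\end{proof}

Lemma \ref{layer} and the bound $\Lambda\ge c$ would give the exponent $2N/3$, which misses the case $N=3s$. To improve on it, we show that the boundary cannot stop a fast packet from spreading along its direction of motion.

\begin{proof}[Proof of Proposition \ref{lin}]
Write $u=u^\flat+u^\sharp$, where $u^\flat=\exp(\lambda^{-5/3}\Delta_D)u$. Lemma \ref{layer} applies to $u^\flat$ with $\mu=\lambda^{5/6}$, $r=\lambda^{-11/18}$, and to $u^\sharp$ with $\mu=\lambda$, $r=\lambda^{-2/3}$. Both pieces have $L^p$ norm at most $2\|u\|_p$. One of them has $\fint_I\|\cdot\|^2\ge1/16$, and from now on $u$ denotes that piece.

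\medskip\noindent\textbf{Step 1: rescaling.}
Replace $u$ by $r^{N/2}u(r^2t,rx)$, and rescale $\Omega$, $\chi$ and $I$ accordingly; $d$ is now the distance to the rescaled boundary. The new interval has length $R=1/(\lambda r^2)\ge\lambda^{2/9}$. Put $\Lambda=\fint_I\|u\|_p^p$. Before rescaling, this mean was $r^{N(1-m)/2}\Lambda$. It is therefore enough to prove that $\Lambda\ge c$ for $u^\flat$, and that $\Lambda\ge cR^c$ for $u^\sharp$.

Let $v=\chi u$ and
\[
W(t)=\|\partial_{\mathbf n}u\|_{L^2(\Gamma)}^2+\|u/d\|^2+\|Lv\|^2+R^2\|Lu\|^2+\Lambda^{-1}\|u\|_p^p.
\]
We have $|\nabla\chi|\le C$, $\fint_IW\le C$ and $\fint_I\|v\|^2\ge1/64$. For a small $c'>0$, the function $\|v\|^2-c'W$ is at most $1$ and has mean at least $1/128$. Let $T=[R^{1/50}]$. There is then a subinterval $J$ of length $T+2$ on which this mean is at least $1/256$. We translate it to $J=[-1,T+1]$. Then
\begin{equation}\label{W}
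\int_JW\le CT.
\end{equation}
Moreover, for at least $cT$ integers $j\in[0,T-1]$, which we call \emph{good}, we have $\int_j^{j+1}\|v\|^2\ge c$ and $\int_j^{j+1}W\le C$. Lemma \ref{bubble} applies to $v$ on each of these intervals. In particular $\Lambda\ge c$, which settles the case of $u^\flat$.

In the case of $u^\sharp$ we have $R=\lambda^{1/3}$. The inequality $1-e^{-x}\le\sqrt x$ gives, after rescaling,
\begin{equation}\label{high}
|\langle u(t),\psi\rangle|\le R^{-1/2}\|\nabla\psi\|\qquad(\psi\in H^1_0(\Omega)).
\end{equation}

\noindent\textbf{Step 2: free evolution in the direction of motion.}
Let $K=T^4$. Fix an even $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\int\phi=1$. Let $P_\xi$ be the convolution with $e^{i\xi\cdot x}K^N\phi(Kx)$, and let $u_\xi=P_\xi u$. We claim that, if $|\xi|\ge K^5$, $\omega=\xi/|\xi|$, $|k|\le1$ and $t_*\in[0,T]$, then
\begin{equation}\label{egorov}
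\Big|\int e^{ik\omega\cdot x}\big(|u_\xi(t_*)|^2-|e^{it_*\Delta}u_\xi(0)|^2\big)dx\Big|\le\frac CT.
\end{equation}

On $\R^N$ we have $Lu_\xi=F-G$. Here $F=P_\xi(\mathbf 1_\Omega Lu)$, and $G=P_\xi(\partial_{\mathbf n}u\,dS)$ is supported in $\Sigma=\{x\in\R^N:d(x)\le1/K\}$. The surface measure of $\Gamma\cap B(x,1/K)$ is at most $CK^{1-N}$, so the Cauchy--Schwarz inequality gives $\|G\|^2\le CK\|\partial_{\mathbf n}u\|^2_{L^2(\Gamma)}$. Also $\|u_\xi\|_{L^2(\Sigma)}\le2K^{-1}\|u/d\|$. By \eqref{W},
\begin{equation}\label{FG}
\int_J\|F\|^2\le\frac{CT}{R^2},\qquad\int_J\|G\|^2\le CKT,\qquad\int_J\|u_\xi\|_{L^2(\Sigma)}^2\le\frac{CT}{K^2}.
\end{equation}

Let $U(t)=e^{i(t-t_*)\Delta}e^{ik\omega\cdot x}e^{i(t_*-t)\Delta}$. This operator is a translation by $y(t)\omega$, with $y(t)=2k(t_*-t)$, followed by multiplication by a function of modulus one. Differentiating $\langle U(t)u_\xi(t),u_\xi(t)\rangle$, we bound the left side of \eqref{egorov} by
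\begin{equation}\label{err}
\int_0^{t_*}\Big(2\|F\|+\|G\|\sum_\pm\|u_\xi(t,\cdot\pm y(t)\omega)\|_{L^2(\Sigma)}\Big)dt.
\end{equation}

We now exchange the translation in space for one in time. The Galilean transform $h(t,x)=e^{-i\xi\cdot x-i|\xi|^2t}u_\xi(t,x+2t\xi)$ satisfies $\|\Delta h\|\le CK^2$ and $\|Lh\|=\|Lu_\xi\|$. Let $t'=t\mp y(t)/(2|\xi|)$, so that $t'\in J$ and $|t-t'|\le K^{-4}$. By \eqref{FG},
\[
\|h(t)-h(t')\|\le CK^2|t-t'|+C(KT)^{1/2}|t-t'|^{1/2}\le C/K.
\]
We have $|u_\xi(t,x\pm y(t)\omega)|=|h(t,x-2t'\xi)|$ and $|u_\xi(t',x)|=|h(t',x-2t'\xi)|$. Therefore
\[
\|u_\xi(t,\cdot\pm y(t)\omega)\|_{L^2(\Sigma)}\le\|u_\xi(t')\|_{L^2(\Sigma)}+C/K.
\]
The map $t\mapsto t'$ is affine with slope at least $1/2$. So \eqref{FG} bounds \eqref{err} by $CT/R+CTK^{-1/2}\le C/T$, and the claim is proved.

\medskip\noindent\textbf{Step 3: many packets share a frequency.}
Let $\eta=c\Lambda^{-C}\le1$ be given by Lemma \ref{bubble}. It suffices to show that $\eta<T^{-1/(2N+13)}$ for large $\lambda$. Suppose the contrary.

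Multiplying the functions given by that lemma by $\chi$, we obtain for each good $j$ a time $t_j\in[j,j+1]$, points $x_j,\xi_j$ and $\psi_j\in H^1_0(\Omega)$ with
\[
\|\psi_j\|\le1,\qquad|\langle u(t_j),\psi_j\rangle|\ge\eta,\qquad\||x-x_j|\psi_j\|+\|(\nabla-i\xi_j)\psi_j\|\le C/\eta.
\]
By \eqref{high}, $|\xi_j|\ge\eta T^{25}-C/\eta\ge2K^5$. For $\xi\in B_j=B(\xi_j,\eta K/4)$ we have $\|P_\xi\psi_j-\psi_j\|\le K^{-1}\|(\nabla-i\xi)\psi_j\|\le\eta/2$. As $P_\xi$ is self-adjoint, $|\langle u_\xi(t_j),\psi_j\rangle|\ge\eta/2$. The localization of $\psi_j$ then gives a constant $C_2\ge1$ such that
\begin{equation}\label{conc}
\int_{|x-x_j|\le C_2\eta^{-2}}|u_\xi(t_j)|^2\ge\eta^2/16\qquad(\xi\in B_j).
\end{equation}

By \eqref{egorov} with $k=0$, $\|u_\xi(0)\|^2\ge\eta^2/32$ on every $B_j$. Plancherel's formula gives $\int\|u_\xi(0)\|^2d\xi\le CK^N$, so $|\bigcup B_j|\le C\eta^{-2}K^N$. On the other hand, $\sum|B_j|\ge cT\eta^NK^N$. Hence some $\xi$ belongs to $B_j$ for all $j$ in a set $\mathcal J$ with at least $c\eta^{N+2}T$ elements.

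\medskip\noindent\textbf{Step 4: conclusion.}
Fix this $\xi$. Choose a Schwartz function $\vartheta\ge0$ on $\R$, with $\vartheta\ge1$ on $[-1,1]$ and $\hat\vartheta$ supported in $[-1,1]$. Put $\vartheta_j(x)=\vartheta(\eta^2\omega\cdot(x-x_j)/C_2)$ and $A_j=\vartheta_j^{1/2}e^{it_j\Delta}$. By \eqref{conc}, \eqref{egorov} and Fourier inversion, $\|A_ju_\xi(0)\|^2\ge\eta^2/32$ for $j\in\mathcal J$.

The free group in the variables orthogonal to $\omega$ is unitary and commutes with $\vartheta_j$. Taking the Hilbert--Schmidt norm in the remaining variable when $|j-l|\ge2$, we get
\[
\|A_jA_l^*\|\le C\eta^{-2}(1+|j-l|)^{-1/2}.
\]
Schur's test now yields
\[
c\eta^{N+4}T\le\sum_{j\in\mathcal J}\|A_ju_\xi(0)\|^2\le C\eta^{-2}T^{1/2}.
\]
Thus $T\le C\eta^{-2N-12}\le CT^{(2N+12)/(2N+13)}$, which is false for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abs}]
Since $\gamma<2s$, we can fix $\theta\in(0,1)$ with
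\begin{equation}\label{theta}
\theta\Big(1+\frac{\gamma(1-m)}2\Big)<(1-m)\Big(1-\frac\gamma{2s}\Big).
\end{equation}
Take any time after $T_0$ as the origin, and let $\eps=\|u(0)\|>0$ and $T=\eps^\theta$. We claim that, if $\eps\le\eps_0(M)$, then
\begin{equation}\label{loss}
C_a\int_0^T\|u\|_p^p>\eps^2/16.
\end{equation}

Suppose not. Define $\mu$ by $M\mu^{-s}=\eps/4$, and apply Lemma \ref{comp} with $w_0=\Pi_\mu u(0)$. By \eqref{tail} and \eqref{comp1}, $\int_0^T\|w\|_p^p\le\eps^2/8$. By \eqref{mass} and \eqref{reg}, $\eps/2\le\|w(t)\|\le\eps$ and $\|\nabla w(t)\|\le\mu\eps$ on $[0,T]$. Choosing $t_1\le T/2$ with $\|w(t_1)\|_p^p\le\eps^2/T$ in \eqref{comp2}, we get
\[
\int_{T/2}^T\|Lw\|^2\le C\eps^2(\mu^2+T^{-1}).
\]
Let $\lambda=\mu/T$. By Chebyshev's inequality, some interval $I\subset[T/2,T]$ of length $1/\lambda$ satisfies
\[
\fint_I\|w\|_p^p\le C\eps^2/T,\qquad\fint_I\|Lw\|^2\le C\eps^2\lambda^2(T+\mu^{-2}).
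\]
For small $\eps$, Proposition \ref{lin} therefore applies to $w/\eps$. It gives $\eps^p\lambda^{-\gamma(1-m)/2}\le C\eps^2/T$, that is,
\[
T^{1+\gamma(1-m)/2}\le C_M\,\eps^{(1-m)(1-\gamma/(2s))}.
\]
This contradicts \eqref{theta} for small $\eps$, and proves \eqref{loss}.

By \eqref{mass} and \eqref{loss}, a norm $\eps\le\eps_0$ falls below $(1-c)\eps$ within a time $\eps^\theta$. Iterating and summing a geometric series, we find that it reaches $0$ within a time $C\eps^\theta$. Finally, the functions which satisfy the bound \eqref{tail} and have norm at least $\eps_0$ form a compact subset of $L^2$. On this set $\|\cdot\|_p$ has a positive minimum. By \eqref{mass}, the level $\eps_0$ is thus reached within a time bounded in terms of $M$.
\end{proof}

\section{Proofs of the extinction and non-extinction theorems}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{reg}, the functions $S(\tau)u(t)$, $t,\tau\ge0$, are bounded in $X^s$ in terms of $M$. Theorem \ref{abs} gives $C_1$ such that $S(\tau)u(t)=0$ for $\tau\ge C_1\|u(t)\|^\theta$. With $t=T_0$, this is a).

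For b), let $t_j=(1-2^{-j})T_0$, $\eps_j=(2^{-j-1}T_0/C_1)^{1/\theta}$ and $\eps_\star=(4C_1)^{-1/\theta}$. Then $\|u(t_0)\|\le\eps_0$. If $\|u(t_j)\|\le\eps_j$, then $S(t_{j+1}-t_j)u(t_j)=0$, and \eqref{contr} gives
\[
\|u(t_{j+1})\|\le\int_{t_j}^{t_{j+1}}\|f\|\le\eps_\star(2^{-j}T_0)^{1/\theta}=\eps_{j+1}.
\]
Hence $u(T_0)=0$.

Now let $f=0$ and $N/3\le s\le2$. For $\mu\ge1$, \eqref{contr} and \eqref{reg} give $\|u(t)-S(t)\Pi_\mu u_0\|\le M\mu^{-s}$ and $\|\Delta S(t)\Pi_\mu u_0\|\le C_M\mu^{2-s}$. So \eqref{tail} holds with a larger constant, and Theorem \ref{abs} applies.
\end{proof}

The negative results reduce to the existence of concentrated linear waves.

\begin{defi}
An \emph{$(s,k)$-packet} in $\Omega$ is a finite sum $w(t)=\sum_je^{-iE_jt}w_j$, with $E_j\in\R$ and $w_j\in H^1_0(\Omega)$, such that for some $\lambda\ge1$,
\begin{gather*}
\|w(0)\|>1,\qquad\|\nabla w(0)\|<\lambda,\qquad\sup_t\|w(t)\|<2,\\
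\sup_t\|w(t)\|_1<\lambda^{-s}/k,\qquad\sup_t\|Lw(t)\|_*<1/k.
\end{gather*}
Here $\|F\|_*=\sup\{|\langle F,z\rangle|:z\in H^1_0(\Omega),\ \|z\|\le1,\ \|\nabla z\|\le\lambda\}$.
\end{defi}

\begin{lem}\label{baire}
Assume that $\Omega$ has an $(s,k)$-packet for every $k\ge1$, and that either $s\in\{1,2\}$ or these packets satisfy $Lw=0$. Then $\mathcal E_s$ is meagre in $X^s$.
\end{lem}

\begin{proof}
The set $\mathcal E_s$ is the union of the closed sets $\{u_0\in X^s:S(T)u_0=0\}$, $T\in\mathbb N$. Suppose that one of them contains a ball centred at $u_*$. The constants below may depend on this ball and on $T$, but not on $k$.

Let $w$ be an $(s,k)$-packet and $\varphi=\Pi_{2\lambda}w(0)$. Then $\langle\varphi,w(0)\rangle\ge3/4$ and $\|\varphi\|_{X^s}\le C\lambda^s$. For $\eps=c\lambda^{-s}$, both $u=S(\cdot)u_*$ and $\tilde u=S(\cdot)(u_*+\eps\varphi)$ vanish at time $T$. The difference $z=\tilde u-u$ satisfies $\|z\|\le2\eps$ by \eqref{contr}. If $s\in\{1,2\}$, then $\|z\|_{X^s}\le C$ by \eqref{reg}, and so $\|\nabla z\|\le C\lambda\eps$. We have
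\[
\tfrac d{dt}\langle z,w\rangle=ia\langle g(\tilde u)-g(u),w\rangle+i\langle z,Lw\rangle.
\]
When $Lw=0$, this identity extends to all weak solutions by density. Since $\int|z|^m|w|\le\|z\|^m\|w\|^m\|w\|_1^{1-m}$, integration over $(0,T)$ gives
\[
\tfrac34\eps\le C\eps^m(\lambda^{-s}/k)^{1-m}+C\eps/k\le C\eps k^{m-1}.
\]
This is impossible for large $k$.
\end{proof}

We shall use Agmon's identity twice. If $\psi$ is a real Dirichlet eigenfunction of $-\dv(A\nabla)+V$ with eigenvalue $E$, and $\Phi$ is bounded and Lipschitz, then testing with $e^{2\Phi}\psi$ gives
\begin{equation}\label{agmon}
\int A\nabla(e^\Phi\psi)\cdot\nabla(e^\Phi\psi)+\int(V-E-A\nabla\Phi\cdot\nabla\Phi)e^{2\Phi}\psi^2=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ball}]
In polar coordinates $(\rho,\omega)$, consider the eigenfunction $\rho^{-(N-1)/2}R_n(\rho)Y_n(\omega)$, where $Y_n=(\omega_1+i\omega_2)^n$. Here $R_n$ is the Dirichlet ground state of $-\partial_\rho^2+(\nu^2-\frac14)\rho^{-2}$ on $(0,1)$, and $\nu=n+N/2-1$. A test function supported in $(1-\nu^{-2/3},1)$ shows that the eigenvalue satisfies $E_n\le\nu^2+C\nu^{4/3}$.

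Take $\Phi=\nu^{2/3}(1-\rho)$ in \eqref{agmon}. The bracket in the second integral is at least $\nu^{4/3}(\Phi-C)$. Hence $\|e^\Phi R_n\|\le C\|R_n\|$, and so $\|R_n\|_1\le Cn^{-1/3}\|R_n\|$. Also, $\int_{S^{N-1}}|Y_n|^q$ is comparable to $n^{-(N-2)/2}$ for $q=1,2$. The ratio of the $L^1$ and $L^2$ norms of the eigenfunction is therefore at most
\[
Cn^{-1/3-(N-2)/4}=Cn^{-(3N-2)/12}.
\]
Normalize it to have norm $3/2$ and multiply it by $e^{-iE_nt}$. For large $n$ this is an $(s,k)$-packet with $\lambda=2n$ and $Lw=0$, and Lemma \ref{baire} applies.
\end{proof}

A mode travelling along a circular edge has volume of order $\lambda^{-2(N-1)/3}$. This is exactly borderline when $N=3s+1$. We gain a large factor by localizing the wave along the edge as well, after cancelling its dispersion. Let $N\ge4$, and write the points of $\R^N$ as $(z,Y)\in\R^2\times\R^{N-2}$.

\begin{lem}\label{edge}
Let $\rho_0,\kappa,c_0>0$ and $k\ge1$. There is a convex function $H$, with $\kappa|Y|/2\le H(Y)\le3\kappa|Y|$, such that $\{|z|<\rho_0-H(Y)\}$ has an $(\frac{N-1}3,k)$-packet supported in $\{|Y|\le c_0\}$.
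\end{lem}

\begin{proof}
Since $k$ and $c_0$ are arbitrary, a dilation reduces us to $\rho_0=1$. We use the objects $F,D,G_\alpha,P_h,\mu_0,\alpha_0$ of Lemma \ref{cross} and of the paragraphs preceding it. For $(\mu,\alpha)$ near $(\mu_0,\alpha_0)$ and small $h$, the operator $P_h(\mu,\alpha)$ has the eigenvalues $\bar e_h\pm|b_h|$. As $h\to0$, $(\bar e_h,b_h)\to(\bar e_0,b_0)$ with all derivatives. At $(\mu_0,\alpha_0)$ we have $b_0=0$, $\partial_\alpha b_0$ is invertible, and $\beta=\partial_\mu b_0\ne0$.

\medskip\noindent\textbf{Step 1: the domain.}
For a large integer $n$, define $h$ by $2h^3(n^2-\frac14)=\mu_0$. Fix a unit vector $\omega\in\R^2$ orthogonal to $\beta$. By the inverse function theorem there is $\alpha_h\to\alpha_0$ with
\[
b_h(\mu_0,\alpha_h)=4\mu_0|\beta|^2h\,\omega.
\]
Set $G=G_{\alpha_h}$ and $H(Y)=hF(G^{1/2}Y/h)$. This function obeys the required bounds, since $|\alpha_h|<1/2$. In the coordinates $z=\rho e^{i\phi}$, $\rho=1-hx$, $Y=hG^{-1/2}y$, the domain is given by $(x,y)\in D$. For $\rho>1/2$, the operator $-\Delta$ acts on $\rho^{-1/2}e^{i\nu\phi}\psi(x,y)$ as
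\[
\nu^2-\tfrac14+h^{-2}P_h(\mu(\nu),\alpha_h),\qquad\text{where }\mu(\nu)=2h^3(\nu^2-\tfrac14).
\]

\noindent\textbf{Step 2: cancellation of the dispersion.}
Let $e(\mu)=(\bar e_h-|b_h|)(\mu,\alpha_h)$ and $E(\nu)=\nu^2-\frac14+h^{-2}e(\mu(\nu))$. Let $\psi_\nu$ be a normalized real eigenfunction for $e(\mu(\nu))$. Fix an integer $J\ge1$ and let $n\to\infty$. Uniformly for real $\nu\in[n,n+J]$, we have $\mu(\nu)-\mu_0=O(h^{3/2})$. Hence
\[
b_h=4\mu_0|\beta|^2h\,\omega+O(h^{3/2}),\qquad\partial_\mu b_h=\beta+o(1).
\]
From $|b|''=|b\wedge b'|^2/|b|^3+b\cdot b''/|b|$ we get $e''=-(1+o(1))/(4\mu_0h)$, while $e'=O(1)$. Moreover $\mu'(\nu)^2=8\mu_0h^3(1+o(1))$ and $\mu''=4h^3$. Therefore
\begin{equation}\label{flat}
E''(\nu)=2+h^{-2}(e''\mu'^2+e'\mu'')=o(1).
\end{equation}

Since $b_h/|b_h|\to\omega$, the signs can be chosen so that all the $\psi_\nu$ converge in $L^2(D)$ to the same function $\psi_*$, which does not depend on $J$. Applying \eqref{agmon} to truncations of $\Phi=x$ gives $\|e^x\psi_\nu\|_{H^1}\le C$. As $e^{-x}\in L^2(D)$, the convergence also holds in $L^1(D)$.

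\medskip\noindent\textbf{Step 3: the packet.}
Let $\zeta$ be a smooth cut-off equal to $1$ near $0$. We fix its support so small that, in the domain, $\zeta(1-\rho)\neq0$ implies $\rho\ge3/4$ and $|Y|\le c_0$. Put
\[
w=\rho^{-1/2}\zeta(1-\rho)\sum_{j=1}^Je^{i(n+j)\phi-i(E(n)+jE'(n))t}\,\psi_{n+j}(x,y).
\]
The cut-off produces errors which are exponentially small in $1/h$. The norm $\|w(t)\|$ is constant, and comparable to $h^{(N-1)/2}J^{1/2}$. Since $h^{-1}=O(n^{2/3})$, we have $\|\nabla w\|\le2n\|w\|$. By \eqref{flat}, $\|Lw\|=o(\|w\|)$ uniformly in $t$.

To estimate the $L^1$ norm, replace each $\psi_{n+j}$ by $\psi_*$. The sum becomes a Dirichlet kernel in $\phi-E'(n)t$, so that $\|w(t)\|_1\le Ch^{N-1}(\log(2J)+o(1))$. For large $n$ it follows that
\[
\|w(t)\|_1\le C\,n^{-(N-1)/3}J^{-1/2}\log(2J)\,\|w\|,
\]
with $C$ independent of $J$. We normalize $\|w\|=3/2$, set $\lambda=4n$, and choose first $J$ and then $n$ large.
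\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
We build decreasing convex domains $\Omega_k=\{|z|<\Phi_k(Y)\}$, with $\Phi_k$ concave and maximal at $0$, and increasing compact sets $\mathcal K_k\subset\Omega_k$. We start from $\Phi_0=1-|Y|$ and $\mathcal K_0=\{0\}$.

Given $\Omega_k$ and $\mathcal K_k$, choose $\rho_0\in(0,\Phi_k(0))$ and $\kappa>0$ with $\mathcal K_k\subset\{|z|<\rho_0-3\kappa|Y|\}$. Choose $c_0$ such that $\Phi_k>\rho_0$ for $|Y|\le2c_0$. Apply Lemma \ref{edge} with $k+1$, and set $\Phi_{k+1}=\min(\Phi_k,\rho_0-H)$. Then $\Omega_{k+1}$ contains $\mathcal K_k$ and has an $(\frac{N-1}3,k+1)$-packet. The inequalities defining a packet are stable under small $H^1_0$ perturbations of the $w_j$, so we may take $w_j\in C_c^\infty(\Omega_{k+1})$. Let $\mathcal K_{k+1}\subset\Omega_{k+1}$ be a compact neighbourhood of $\mathcal K_k$ and of their supports.

The interior $\Omega$ of $\bigcap_k\Omega_k$ is bounded and convex, and it contains every $\mathcal K_k$. Shrinking the domain does not increase $\|\cdot\|_*$, so all our packets are packets in $\Omega$. If $s\in\{1,2\}$ and $N>3s$, then $s\le(N-1)/3$, and Lemma \ref{baire} applies.
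\end{proof}

\appendix
\section{Appendix}

We first construct the multiplier used in Lemma \ref{layer}.

\begin{lem}\label{geom}
For small $\delta>0$ there are $\Psi_\delta\in C^\infty(\overline\Omega;\R)$ and $\chi_\delta\in C_c^\infty(\Omega;[0,1])$ with the following properties. We have $D^2\Psi_\delta\ge0$, $|D^k\Psi_\delta|\le C\delta^{1-k}$ and $|D^k\chi_\delta|\le C\delta^{-k}$ for $1\le k\le4$. Also $\chi_\delta=1$ at the points of $\Omega$ where $d\ge C\delta$. For $w\in H^1_0(\Omega)$, the form $Q_\delta(w)=\delta\int D^2\Psi_\delta\nabla w\cdot\nabla\bar w$ satisfies
\begin{equation}\label{hardy}
\|w/d\|^2\le CQ_\delta(w)+C\delta^{-2}\|w\|^2,\qquad\|\nabla\chi_\delta\cdot\nabla w\|^2\le C\delta^{-2}Q_\delta(w).
\end{equation}
\end{lem}

\begin{proof}
There is a $1$-Lipschitz function $\varrho$ on $\R^N$ which is positive exactly on $\Omega$, equals the signed distance near $\Gamma$, and satisfies $D^2\varrho\le K_0I$ in distributions for some $K_0\ge0$. If $\Omega$ is convex, take the signed distance, which is concave. If $\Gamma$ is $C^{1,1}$, the signed distance is $C^{1,1}$ near $\Gamma$, and we truncate it smoothly.

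Let $\varphi=c\exp(-\sqrt{1+|x|^2})$ have integral $1$, and let $\varrho_\delta=\varrho*\delta^{-N}\varphi(\cdot/\delta)$. Then $|\varrho_\delta-\varrho|\le C_0\delta$ and $|D^k\varrho_\delta|\le C_k\delta^{1-k}$ for $k\ge1$. The matrix $B=K_0I-D^2\varrho_\delta$ is the convolution of a nonnegative matrix measure with this kernel, so
\begin{equation}\label{harnack}
0\le B(x+y)\le e^{|y|/\delta}B(x).
\end{equation}
Choose a smooth $\zeta:\R\to[0,1]$, equal to $0$ below $C_0+1$ and to $1$ above $C_0+2$. Set
\[
\Psi_\delta=\delta e^{-\varrho_\delta/\delta}+\tfrac12K_0e^{C_0}|x|^2,\quad\chi_\delta=\zeta(\varrho_\delta/\delta),\quad A=e^{-\varrho_\delta/\delta}(\nabla\varrho_\delta\otimes\nabla\varrho_\delta+\delta B).
\]
In $\Omega$ we have $0\le A\le\delta D^2\Psi_\delta$ and $|A|+\delta|\nabla A|\le C$. Every assertion now follows, except the first inequality in \eqref{hardy}.

We claim that $A\nabla\varrho\cdot\nabla\varrho\ge c$ almost everywhere in $\{0<\varrho<\delta\}$. At a point $x$ of differentiability, $v=\nabla\varrho(x)$ is a unit vector and $\varrho(x-tv)\le\varrho(x)-t+K_0t^2/2$. Take $t=8C_0\delta$. Taylor's formula and \eqref{harnack} give, for small $\delta$,
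\[
-t\,v\cdot\nabla\varrho_\delta(x)-Ct^2B(x)v\cdot v\le\varrho_\delta(x-tv)-\varrho_\delta(x)\le-t/2.
\]
Thus $v\cdot\nabla\varrho_\delta+C\delta Bv\cdot v\ge1/2$ at $x$, which proves the claim.

By density we may assume $w\in C_c^\infty(\Omega)$. Let $\mathcal H=\int A\nabla\varrho\cdot\nabla\varrho\,|w|^2/\varrho^2$. By the claim, $\|w/\varrho\|^2\le C\mathcal H+\delta^{-2}\|w\|^2$. Since $A\ge0$ and $D^2\varrho\le K_0I$, we have $\dv(A\nabla\varrho)\le C/\delta$. Testing this inequality with $|w|^2/\varrho$ gives
\[
\mathcal H\le2\mathcal H^{1/2}Q_\delta(w)^{1/2}+C\delta^{-1}\|w\|\,\|w/\varrho\|.
\]
We conclude by Young's inequality and $\varrho\le d$.
\end{proof}

We turn to the operators used in Lemma \ref{edge}. Write $y=(y',y'')\in\R^2\times\R^{N-4}$, and for $\alpha\in\R^2$ set
\[
\sigma(\alpha)=\begin{pmatrix}\alpha_1&\alpha_2\\ \alpha_2&-\alpha_1\end{pmatrix},\qquad G_\alpha=(I_2+\sigma(\alpha))\oplus I_{N-4}.
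\]
Let $U_0(x)=x$. For $h>0$, let $U_h(x)=((1-hx)^{-2}-1)/(2h)$ if $0\le hx\le1/2$, and $U_h(x)=3x$ if $hx>1/2$. Then $x\le U_h\le3x$, and $U_h\to U_0$ pointwise as $h\to0$. Given a convex function $F$, invariant under $y'\mapsto-y'$ and with $\kappa|y|\le F\le2\kappa|y|$, let $D=\{(x,y):x>F(y)\}$ and
\[
P_h(\mu,\alpha)=-\partial_x^2-\dv_y(G_\alpha\nabla_y)+\mu U_h(x)\qquad(\mu>0,\ |\alpha|<1).
\]
We impose Dirichlet conditions on $D$ and restrict to functions which are odd under $y'\mapsto-y'$.

The form domain $\mathcal V$ does not depend on $h,\mu,\alpha$, and it embeds compactly in $L^2$. Consider uniformly coercive forms on $\mathcal V$ whose coefficients converge almost everywhere, with bounded principal parts and potentials $O(x)$. Their inverses converge strongly from $\mathcal V^*$ to $\mathcal V$, hence in norm on $L^2$.

We can therefore use analytic perturbation theory \cite[Chapter VII]{K}. Near an eigenvalue of multiplicity two, apply the Riesz projection to a fixed real orthonormal eigenbasis and orthonormalize the result. In this basis the operator is a real symmetric matrix $\bar eI_2+\sigma(b)$, with eigenvalues $\bar e\pm|b|$. The forms are affine in $(\mu,\alpha)$, so $\bar e$ and $b$ extend holomorphically to a fixed complex neighbourhood. Convergence of the coefficients thus gives convergence of $\bar e$ and $b$ with all their derivatives in $(\mu,\alpha)$. Where $b=0$, the matrix $\sigma(\partial b)$ is the traceless part of the derivative of the form, restricted to the eigenspace.

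\begin{lem}\label{cross}
For every $\kappa>0$ there are $F$ as above, $\mu_0>0$ and $\alpha_0$ with $|\alpha_0|<1/2$, such that $P_0(\mu_0,\alpha_0)$ has an eigenvalue of multiplicity two at which $\partial_\alpha b$ is invertible and $\partial_\mu b\ne0$.
\end{lem}

\begin{proof}
Start with the round cone $F=\kappa|y|$ and $(\mu,\alpha)=(1,0)$. Expand in Fourier series in the angle $\vartheta$ of $y'$. Only odd modes $l$ occur. The lowest eigenvalue of each mode is simple, and it increases strictly with $|l|$. So the lowest eigenvalue of $P_0$ has multiplicity two, with an orthonormal basis $\psi_1=\psi\cos\vartheta$, $\psi_2=\psi\sin\vartheta$, where $\psi$ is radial in $y'$. The Fourier transform in $y'$ preserves these angular factors. By Plancherel's formula,
\[
\Big(\int\sigma(\alpha)\nabla_{y'}\psi_j\cdot\nabla_{y'}\psi_l\Big)_{j,l}=\tfrac12\|\nabla_{y'}\psi_1\|^2\sigma(\alpha).
\]
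Hence $\partial_\alpha b$ is invertible for the round cone.

For small $\eps>0$, let $|y|_\eps^2=(1+\eps)G_{(\eps,0)}^{-1}y\cdot y\ge|y|^2$ and
\[
F_\tau(y)=\kappa\max(|y|,|y|_\eps-\tau),\qquad\tau\in[0,\infty].
\]
The shear $x\mapsto x-\kappa(|y|_\eps-|y|-\tau)_+$ preserves volume and maps $\{x>F_\tau\}$ onto the round cone. The transported forms are $O(\eps)$ perturbations of those of the round cone, uniformly in $\tau$. Their coefficients converge almost everywhere when $\tau$ converges in $[0,\infty]$. Fix $\mu=1$ and $\eps$ small. The two lowest eigenvalues then coincide at exactly one point $\alpha(\tau)$ of a small ball about $0$, whose radius is independent of $\eps$. This point depends continuously on $\tau\in[0,\infty]$, and $\partial_\alpha b$ is invertible there.

Clearly $\alpha(\infty)=0$. For $\tau=0$ and $\alpha=(\eps,0)$, the substitution $y=G_\alpha^{1/2}\tilde y$ gives $-\Delta+x$ on a round cone. So $\alpha(0)=(\eps,0)$, and $\alpha(\cdot)$ is not constant.

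Now take $F=F_1$. Dilation by $\mu^{1/3}$ transforms $P_0(\mu,\alpha)$ into $\mu^{2/3}$ times the operator $P_0(1,\alpha)$ of $F_{\mu^{1/3}}$. Thus $\mu\mapsto\alpha(\mu^{1/3})$ is a nonconstant curve of double eigenvalues, and it is $C^1$ by the implicit function theorem. Choose $\mu_0$ at which its derivative $\dot\alpha$ is not zero, and let $\alpha_0=\alpha(\mu_0^{1/3})$. Differentiating $b=0$ along the curve gives $\partial_\mu b=-(\partial_\alpha b)\dot\alpha\ne0$.
\end{proof}

\end{document}
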